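# Exact Amplitude Encoding with an Optimal Number of $n$-Toffoli Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many quantum algorithms start by writing a classical vector of length $N=2^n$ into the amplitudes of $n$ qubits. On hardware with native multi-controlled NOT (MCX) gates, a natural cost of this step is the number of such gates. The encoder of Pagni et al. uses two ancillas and, by a numerical fit, on the order of $NL/\sqrt n$ gates for $L$-bit unstructured data. It succeeds with probability of order $1/n$.

We prove that every state can be prepared exactly, deterministically and without ancillas using $(1+o(1))N/n$ MCX gates, CNOTs included, together with single-qubit gates. The leading constant is optimal. With $m\le (N/n)^{2/3}$ ancillas, the optimal count is $\Theta(N/(n+m))$. With $O(N)$ ancillas, geometric phases reduce it to $N^{1/4+o(1)}$, below the square-root scaling of table lookup. No number of ancillas brings it below $N^{1/5-o(1)}$, even at constant error.

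## I. Introduction

A quantum algorithm that acts on classical data must first load that data, and loading can cost more than the rest of the computation. Entangling gates are usually its least reliable part. We ask how few of them suffice when Toffoli gates of any size are available.

With CNOT as the only entangling gate, exact state preparation takes $\Theta(N)$ such gates [2], [3]. A recent review lists $11N/12$ as the best leading term, against a lower bound of $N/2$ [4]. Depth $\Theta(N/n)$ is attainable without ancillas [5], but the gate count stays linear.

Pagni et al. [1] use MCX gates to obtain a sublinear count. They round the data to $L$ bits and write each bit column as an exclusive-or of subcubes of the hypercube. For unstructured data they fit a depth of about $NL/(2\sqrt n)$, or about $NL$ with amplitude amplification. The known $\Theta(N/n)$ bound for such exclusive-or forms [6] would reduce their probabilistic circuit to $O(NL/n)$ gates.

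With many ancillas, table lookup gives square-root scaling. Every Boolean function has a classical circuit with $O(\sqrt N)$ gates of unbounded fan-in [7], and the optimal $T$-count for state preparation is $\Theta(\sqrt N)$ at fixed error [8], [9].

Circuits of MCX and single-qubit gates are also known as QAC circuits, and the MCX count is their size in the sense of Rosenthal [10]. They can prepare every state in constant depth with $\mathrm{poly}(N)$ ancillas [11]. The principle that size rather than ancilla count governs their power appears for constant depth in [12], and we claim no priority for it.

Let $T(n,m)$ be the least $t$ such that every $n$-qubit state can be prepared exactly by a unitary circuit with $t$ MCX gates, arbitrary single-qubit gates, and $m$ ancillas that start and end in $|0\rangle$. A CNOT counts as one MCX gate. Here we prove

$$T(n,m)=(1+o(1))\,N/n\qquad\text{for } m=o(n),\text{ including } m=0,\tag{1}$$

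$$T(n,m)=\Theta\big(N/(n+m)\big)\qquad\text{for } m\le (N/n)^{2/3},\tag{2}$$

$$\Omega\big((N/n^2)^{1/5}\big)\le \min_m T(n,m)\le N^{1/4}\,2^{O(\sqrt n)}.\tag{3}$$

Sec. II describes the pre-processing and Sec. III the ancilla-free encoder, whose main block is built in Sec. IV. Sec. V adds ancillas, and Sec. VI proves the lower bounds. Sec. VII collects the results and Sec. VIII concludes. Throughout, $n$ is sufficiently large.

## II. Classical pre-processing

### A. Elementary operations

A *product reflection* is an operator $I-2P$, where $P$ is a tensor product of rank-one single-qubit projectors and identities. It is an MCX gate conjugated by single-qubit gates, so it costs one gate. Conversely, a circuit with $t$ MCX gates equals $t$ product reflections and one single-qubit layer, which may be placed first or last [10]. We call this the *normal form*.

A *two-level unitary* acts nontrivially on only two basis states. It costs $O(n)$ gates without ancillas. Indeed, $O(n)$ CNOT and NOT gates turn it into a fully controlled single-qubit gate. By the decomposition $e^{i\alpha}AXBXC$ with $ABC=I$ [13], that gate needs two MCX gates and a fully controlled phase gate on one qubit fewer, and we recurse.

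### B. Removing the heavy blocks

Write an address as $(p,u,v)$, with parts of lengths

$$a=\lceil 12\log_2 n\rceil,\qquad b=\lceil 2\log_2 n\rceil,\qquad r=n-a-b.$$

Set $K=2^b=\Theta(n^2)$. *Block $p$* is the span of the basis states with prefix $p$, and $\psi_p$ is the component of the target $\psi$ in it.

Mark block $0$ and the $\lceil 2^a/n^3\rceil$ blocks of largest norm. The marked blocks contain $O(N/n^3)$ basis states and carry squared norm at least $n^{-3}$. Each unmarked block has squared norm at most $n^3/2^a\le n^{-9}$.

Merge the marked amplitudes into $|0^n\rangle$, using one two-level unitary for each. This defines a circuit $U_{\rm pre}$ of cost $O(N/n^2)$ with

$$U_{\rm pre}\psi=\gamma|0^n\rangle+\sum_{p\text{ unmarked}}\psi_p,\qquad \gamma\ge n^{-3/2},\qquad \|\psi_p\|\le n^{-3}\gamma .\tag{4}$$

## III. General procedure

### A. Encoding a single block

The state $|0^n\rangle$ serves as a reservoir of amplitude. Let $p\ne0$, and let $h^*$ be a vector in block $p$ with $\|h^*\|\le n^{-3}$. In Sec. IV we construct a circuit $\mathcal W_p(h^*)$ such that

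$$\mathcal W_p(h^*)|0^n\rangle=\sqrt{1-\|h^*\|^2}\,|0^n\rangle+h^* .\tag{5}$$

It is the identity on all blocks other than $0$ and $p$. Its cost is $(1+o(1))2^{n-a}/n$, uniformly in $p$ and $h^*$. For now we treat it as a black box.

### B. Encoding an entire vector

> **Algorithm 1: Ancilla-free encoder**
>
> **Input:** a unit vector $\psi\in\mathbb C^N$ and a register in $|0^n\rangle$.
> **Output:** the state $\psi$.
>
> 1. Compute the decomposition (4) classically.
> 2. For each unmarked $p$, apply $\mathcal W_p(\psi_p/\gamma')$, where $\gamma'$ is the current amplitude of $|0^n\rangle$.
> 3. Apply $U_{\rm pre}^\dagger$.

By (5), each call writes $\psi_p$ exactly and leaves the earlier blocks unchanged. The number $\gamma'$ is positive, and its square is $\gamma^2$ plus the squared norm of the blocks not yet written. Hence $\gamma'\ge\gamma$, and every call is admissible by (4). The total cost is

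$$2^a(1+o(1))\frac{2^{n-a}}{n}+O(N/n^2)=(1+o(1))\frac Nn.\tag{6}$$

## IV. Implementation of $\mathcal W$ with MCX gates

Tilt each qubit of a basis state slightly. To first order, the resulting product state has an independently adjustable amplitude on every neighbouring vertex of the hypercube. One reflection can therefore write about $n$ complex numbers. The same link between tangent spaces and Hamming balls is used to study tensor rank [14].

### A. Hypercube graph representation

Kabatyanskii and Panchenko [15] proved that, as $k\to\infty$, the cube $\{0,1\}^k$ can be covered by $(1+o(1))2^k/(k+1)$ Hamming balls of radius one. Let $C$ be the set of their centres for $k=r-1$, and put $D=C\times\{0,1\}$. Then

$$|D|=(1+o(1))2^r/r .$$

Every $v\in\{0,1\}^r$ is at distance exactly one from an element of $D$. If its first $r-1$ bits lie in $C$, flip the last bit. Otherwise, flip a bit that moves them into $C$. Choose one such neighbour and call it $\kappa(v)$.

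For example, $r=4$ allows $D=\{0000,0001,1110,1111\}$, whose four neighbourhoods partition the cube.

A vector $h$ in block $p$ now splits into orthogonal parts

$$h=\sum_{c\in D}h_c,\qquad h_c=\sum_u|p,u\rangle\otimes h_{c,u},$$

where $h_{c,u}$ is supported on $\kappa^{-1}(c)$. We assume $\|h\|\le 2n^{-3}$.

### B. Loading the neighbours of one vertex

Fix $c\in D$ and put $g_u=\tfrac12\sqrt K\,h_{c,u}$. Let $g_{u,l}$ be its entry at the vertex obtained by flipping bit $l$ of $c$. Define

$$\phi_u=\bigotimes_{l=1}^r\frac{|c_l\rangle+g_{u,l}|1-c_l\rangle}{\sqrt{1+|g_{u,l}|^2}}=|c\rangle+g_u+O(\|g_u\|^2).$$

The implied constant is absolute, because the terms with two or more flips have squared norm at most $e^{\|g_u\|^2}-1-\|g_u\|^2$. Since $g_u\perp|c\rangle$, we have in operator norm

$$(I-2|\phi_u\rangle\langle\phi_u|)(I-2|c\rangle\langle c|)=I+2|g_u\rangle\langle c|-2|c\rangle\langle g_u|+O(\|g_u\|^2).$$

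Let $G_c$ consist of the reflection with projector $|p\rangle\langle p|\otimes I\otimes|c\rangle\langle c|$, followed by the $K$ reflections about the states $|p,u\rangle\otimes\phi_u$. It is a direct sum over $u$, so

$$G_c=I+X_c+O(K\|h_c\|^2),\qquad X_c=2\sum_u|p,u\rangle\langle p,u|\otimes\big(|g_u\rangle\langle c|-|c\rangle\langle g_u|\big).$$

We have $\|X_c\|\le\sqrt K\|h_c\|$. Moreover, $X_cs_c=h_c$ for $s_c=K^{-1/2}\sum_u|p,u,c\rangle$.

Let $V_c$ exchange $|0^n\rangle$ and $s_c$ and fix their orthogonal complement. It is the transposition $|0^n\rangle\leftrightarrow|p,0^b,c\rangle$ conjugated by $b$ Hadamard gates controlled on $p$. A controlled Hadamard is a product reflection, so $V_c$ costs $O(n)$. Thus $W_c=V_cG_cV_c$ costs $K+O(n)$.

Order $D$ arbitrarily and let $f=\sum_{c'<c}h_{c'}$. Write $h^{(c)}$ for the restriction of $h$ to the addresses with $v=c$. Within block $p$, the vector

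$$V_cf=f+\langle s_c|f\rangle\,(|0^n\rangle-s_c)$$

vanishes for $v\in\kappa^{-1}(c)$, and its part at $v=c$ has norm at most $\|h^{(c)}\|$. Therefore $\|X_cV_cf\|\le\sqrt K\|h_c\|\|h^{(c)}\|$. Using $V_ch_c=h_c$, we obtain

$$W_c(|0^n\rangle+f)=|0^n\rangle+f+h_c+O\big(K\|h_c\|^2+\sqrt K\|h_c\|\|h^{(c)}\|\big).\tag{7}$$

### C. Removing the error

Let $W(h)$ apply all the $W_c$ in order. They are unitary, so the total error is at most the sum of the errors in (7). By Cauchy–Schwarz,

$$W(h)|0^n\rangle=|0^n\rangle+h+O(K\|h\|^2).$$

Let $\Psi(h)$ be the block-$p$ component of this state. It is continuous in $h$, and $\|\Psi(h)-h\|=O(n^{-4})$ on the ball $\|h\|\le2n^{-3}$. Hence

$$h\mapsto h^*+h-\Psi(h)$$

maps this ball into itself. Brouwer's theorem gives a fixed point, at which $\Psi(h)=h^*$ exactly.

Each $W_c$ is the identity on the orthogonal complement of the span of $|0^n\rangle$ and block $p$. So $W(h)$ satisfies (5) up to a phase on $|0^n\rangle$, which one two-level unitary removes. This defines $\mathcal W_p(h^*)$. Since $K\ge n^2$ and $r\sim n$, its cost is

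$$|D|(K+O(n))+O(n)=(1+o(1))2^{n-a}/n.$$

## V. Algorithms with ancilla qubits

### A. Encoding through a unary register

We use exact amplitude amplification [16] in the following form. Suppose a circuit produces a component of known norm $\alpha>0$ in a marked subspace. Then the normalized component can be prepared exactly with one extra qubit and $O(1/\alpha)$ uses of the circuit, its inverse, and the reflections about the initial state and the marked subspace.

Unary encodings and the amplification of product states are established tools [5], [11], [17]. We need to use far fewer MCX gates than there are unary qubits.

Let $M=2^k$ with $1\le k\le n$. Let $e_y$ be the $M$-bit string whose only $1$ is at position $y\in\{0,1\}^k$. We first build a converter

$$\mathcal C:\ |y\rangle|0^M\rangle\mapsto|0^k\rangle|e_y\rangle .$$

Let $f_{l,j}$ be the OR of the unary qubits whose position has $l$-th bit $j$. The register holds $e_y$ exactly when $f_{l,y_l}=1$ and $f_{l,1-y_l}=0$ for all $l$. We can thus mark $e_y$, controlled on $y$, with $O(k)$ gates and $2k$ work qubits.

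The normalized product state proportional to $(|0\rangle+M^{-1/2}|1\rangle)^{\otimes M}$ has the same positive amplitude, at least $(eM)^{-1/2}$, on every $e_y$. So $O(\sqrt M)$ rounds of amplification give $|y\rangle|e_y\rangle$, coherently in $y$. Adding $f_{l,1}$ to $y_l$ clears the first register. Hence $\mathcal C$ costs $O(k\sqrt M)$.

Now write $\psi=\sum_x\alpha_x|x\rangle|\psi_x\rangle$, with $x\in\{0,1\}^{n-k}$ and unit vectors $\psi_x$. Define

$$\phi_x=Z_x^{-1/2}\bigotimes_y\big(|0\rangle+\psi_x(y)|1\rangle\big),\qquad Z_x=\prod_y(1+|\psi_x(y)|^2)\in[2,e].$$

> **Algorithm 2: Unary encoder**
>
> 1. Prepare $\alpha\sum_x\alpha_xZ_x|x\rangle$ with $O(N/M)$ CNOTs [2], where $\alpha\ge1/e$ normalizes the state.
> 2. For each $x$, reflect about $|x\rangle\otimes\phi_x$, with $\phi_x$ on the unary register.
> 3. Apply $\mathcal C^\dagger$.
> 4. Amplify the component in which all ancillas are zero.

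After step 2, the component of unary weight one is

$$-2\alpha\sum_{x,y}\alpha_x\psi_x(y)\,|x\rangle|0^k\rangle|e_y\rangle .$$

The unitary $\mathcal C^\dagger$ maps the span of the states $|0^k\rangle|e_y\rangle$ *onto* the subspace with all ancillas zero. The other weights therefore contribute nothing to that subspace. The marked component is exactly $-2\alpha\psi$, and step 4 takes $O(1)$ rounds.

The circuit uses $M+2k+2\le3M$ ancillas and $O(N/M+k\sqrt M)$ gates. For $n\le m\le(N/n)^{2/3}$, take the largest power of two $M\le m/3$. Since $n\sqrt m\le N/m$,

$$T(n,m)=O(N/m).\tag{8}$$

### B. Encoding through geometric phases

We now implement an arbitrary diagonal gate $|x\rangle\mapsto e^{if(x)}|x\rangle$ with $|f(x)|\le\pi$. The address selects a set of ancillas, and reflections carry all of them around small loops on the Bloch sphere. Each loop contributes a Pancharatnam phase [18]. The phase grows with the area of the loop, while the cost grows only with its length.

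*Selecting the ancillas.* Assume $n$ is even, adding an idle qubit if needed. Split the address into $d=\lceil\sqrt n\rceil$ parts $x_l$ of positive even lengths $2b_l=O(\sqrt n)$, and put $q_l=4^{b_l}$. With $J$ the all-ones matrix, define

$$S_l=(J_4-2I_4)^{\otimes b_l},\qquad\Gamma_l=(J+S_l)/2,\qquad\Gamma=\Gamma_1\otimes\dots\otimes\Gamma_d .$$

The matrix $S_l$ is symmetric, has entries $\pm1$ and row sums $\sqrt{q_l}$, and satisfies $S_l^2=q_lI$. Thus $\Gamma_l$ is a $0/1$ matrix with row sums $(q_l+\sqrt{q_l})/2\le 3q_l/4$. On the complement of the all-ones vector its eigenvalues are $\pm\sqrt{q_l}/2$. It follows that

$$\|\Gamma^{-1}\|\le2^d/\sqrt N,\tag{9}$$

and that all sets $B_x=\{y:\Gamma_{xy}=0\}$ have the same size $\beta\in[N/4,N]$.

Take one ancilla for each $y\in\{0,1\}^n$. For single-qubit states $v=(v_y)$, consider

$$\mathcal R(v)=\sum_x|x\rangle\langle x|\otimes\Big(I-2\bigotimes_{y\in B_x}|v_y\rangle\langle v_y|\Big).$$

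To implement it, rotate each $v_y$ to $|0\rangle$. For each $l$ and each of the $q_l$ values $z$, one MCX gate flips flag $l$ if $x_l=z$ and all ancillas with $\Gamma_l(z,y_l)=0$ are zero. All $d$ flags are then set exactly when all ancillas in $B_x$ are zero. Apply a sign in that case and uncompute. This costs $2\sum_lq_l+1=2^{O(\sqrt n)}$ gates, also with an additional control qubit.

*Constructing the loops.* Let angles $\theta_y$ with $|\theta_y|\le\theta_{\max}$ be given, where $0<\theta_{\max}\le1$. Define $\epsilon\in(0,\pi/2)$ by $\cos\epsilon=2^{-1/\beta}$. Then $\epsilon=o(1)$ and $\epsilon^2\ge2(1-2^{-1/\beta})\ge1/N$. Put $k=\lceil\sqrt{\theta_{\max}}/\epsilon\rceil$ and $\ell=k\epsilon<\pi/2$.

For $\theta=\theta_y$, choose real $\mu,\nu$ with

$$\cos(\mu\pm\nu)=\cos\ell\,\big(\cos\tfrac\theta4\pm\sin\tfrac\theta4\big).$$

This is possible because $1+|\theta|/4\le1+\ell^2/2\le1/\cos\ell$. Set

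$$u_0,u_2=\cos\mu\,|0\rangle\pm\sin\mu\,|1\rangle,\qquad u_1,u_3=\cos\nu\,|0\rangle\pm i\sin\nu\,|1\rangle,\qquad u_4=u_0 .$$

For $j=0,\dots,3$,

$$\langle u_{j+1}|u_j\rangle=\cos\mu\cos\nu-i\sin\mu\sin\nu=e^{i\theta/4}\cos\ell .$$

So consecutive vectors $e^{ij\theta/4}u_j$ have inner product $\cos\ell$. Divide each of the four great-circle arcs between them into $k$ equal parts. This gives unit vectors with

$$\langle v_y^{(j+1)}|v_y^{(j)}\rangle=\cos\epsilon,\qquad v_y^{(4k)}=e^{i\theta_y}v_y^{(0)}.$$

*Moving along the loops.* If unit vectors $A,A'$ have inner product $1/2$, then

$$(I-2|A\rangle\langle A|)(I-2|A'\rangle\langle A'|)A=(I-2|A\rangle\langle A|)(A-A')=-A'.$$

For every $x$, the tensor products over $B_x$ of $v^{(j)}$ and of $v^{(j+1)}$ have inner product $(\cos\epsilon)^\beta=1/2$. Thus $\mathcal R(v^{(j)})\mathcal R(v^{(j+1)})$ advances the ancillas in $B_x$ by exactly one step, with sign $-1$, and leaves the others alone.

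Prepare $v^{(0)}$, take all $4k$ steps, and undo the preparation. The ancillas return to zero and

$$|x\rangle\mapsto\exp\Big(i\sum_{y\in B_x}\theta_y\Big)|x\rangle .$$

For $\theta_y=-s_y$, the phase is $(\Gamma s)_x-\sum_ys_y$. In the controlled version, a phase gate on the control removes the constant. Hence, for $\|s\|_\infty\le1$, the controlled gate $|x\rangle\mapsto e^{i(\Gamma s)_x}|x\rangle$ costs

$$\big(1+\sqrt{N\|s\|_\infty}\big)\,2^{O(\sqrt n)}.\tag{10}$$

*Making the loops small.* Choose a uniformly random polynomial of degree less than $2n$ over $\mathbb F_{2^n}$. Let $\sigma_x=\pm1$ be given by the first bit of its value at $x$. These signs are uniform and $2n$-wise independent, and they are computable with $\mathrm{poly}(n)$ gates.

Put $s=\Gamma^{-1}(\sigma_xf(x))_x$. By (9), each $s_y$ is a signed sum whose squared coefficients total at most $\pi^24^d/N$. Its $2n$-th moment equals that for fully independent signs. Khintchine's inequality therefore gives

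$$\mathbb E\sum_ys_y^{2n}\le2^n\,(2n\pi^24^d/N)^n .$$

Fix a polynomial for which $\|s\|_\infty\le2\pi\sqrt n\,2^d/\sqrt N$.

> **Algorithm 3: Diagonal gate**
>
> 1. Compute $\sigma_x$ into a work qubit.
> 2. Apply $e^{i(\Gamma s)_x}$ if $\sigma_x=1$, and $e^{-i(\Gamma s)_x}$ if $\sigma_x=-1$.
> 3. Uncompute $\sigma_x$.

The resulting phase is $\sigma_x(\Gamma s)_x=f(x)$. By (10) the cost is $N^{1/4}2^{O(\sqrt n)}$, and at most $2N+\mathrm{poly}(n)$ ancillas are used.

Any state is prepared by $n$ uniformly controlled $R_y$ rotations and one diagonal gate [2]. Each such rotation is diagonal after a change of basis on its target. Therefore

$$T(n,3N)\le N^{1/4}2^{O(\sqrt n)}.\tag{11}$$

## VI. Lower bounds

In this section the ancillas may end in any state. The *fidelity* is $F=\langle\psi|\rho|\psi\rangle$, where $\rho$ is the output on the data qubits.

### A. Counting parameters

In normal form, $\rho$ is determined by the supports of the $t$ reflections and by at most $(t+1)(n+m)$ points on the Bloch sphere. There are finitely many choices of supports, and $\rho$ depends smoothly on the points. The reachable set thus has Hausdorff dimension at most $2(t+1)(n+m)$. Pure states have dimension $2N-2$, so

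$$T(n,m)\ge\frac{N-1}{n+m}-1.\tag{12}$$

For approximate preparation, consider all circuits with $(t+1)(n+m)\le z$. Rounding the Bloch vectors to a sufficiently fine grid of spacing $\Theta(1/z)$ changes $F$ by at most $1/4$ and leaves $e^{O(z\log z)}$ circuits. For a fixed $\rho$ and Haar-random $\psi$, Lévy's lemma gives $\Pr[F\ge1/4]\le e^{-\Omega(N)}$. By a union bound, with probability $1-e^{-\Omega(N)}$ every circuit with $F\ge1/2$ satisfies

$$(t+1)(n+m)=\Omega(N/n).\tag{13}$$

### B. Removing ancillas

Both bounds become empty for large $m$. The following statement limits the number of useful ancillas.

**Proposition.** *Let $0<\varepsilon<1$. A circuit with $t\ge1$ MCX gates and fidelity $F$ can be replaced by one with at most $t$ MCX gates, $O(t^4\varepsilon^{-1}\log(2t/\varepsilon))$ ancillas, and fidelity at least $F-\varepsilon$.*

*Proof.* In normal form,

$$F=\langle0|G_{2t+1}\cdots G_1|0\rangle .$$

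Here $G_{t+1}$ is a projector on the data qubits, and the other factors are product reflections $G_i=G_{2t+2-i}=I-2P_i$. The indices $i,j$ below range over these $2t$ reflections. Put

$$\chi_i=G_{i-1}\cdots G_1|0\rangle,\qquad\langle\xi_i|=\langle0|G_{2t+1}\cdots G_{i+1}.$$

For an ancilla $y$, let $\hat n_y=|1\rangle\langle1|_y$ and $E_{iy}=(I-P_i)\hat n_yP_i$. Define its *influence* by

$$\mathcal I_y=\sum_i\|E_{iy}^\dagger\chi_i\|=\sum_i\|E_{iy}^\dagger\xi_i\|.$$

The two sums agree because $\xi_i=\chi_{2t+2-i}$.

*Step 1: the total influence is at most $16t^2$.* Fix a reflection $I-2P$, and let $A$ be the set of ancillas it acts on. For $y\in A$, let $v_y$ be the corresponding factor of $P$, with $c_y=|\langle0|v_y\rangle|$ and $s_y=|\langle1|v_y\rangle|$. With a suitable phase for $v_y^\perp$,

$$\hat n_y-s_y^2=s_yc_y\big(|v_y^\perp\rangle\langle v_y|+|v_y\rangle\langle v_y^\perp|\big)+(c_y^2-s_y^2)|v_y^\perp\rangle\langle v_y^\perp|.\tag{14}$$

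Put $\mu=\sum_{y\in A}s_y^2$, $H_A=\sum_{y\in A}\hat n_y$ and $H=\sum_y\hat n_y$. Let $P^{(y)}$ be $P$ with $v_y$ replaced by $v_y^\perp$. These projectors are mutually orthogonal, and we write $Q$ for their sum.

Sum (14) over $A$. On the range of $P$, only the terms that create a $v_y^\perp$ act. On the range of $Q$, the creating, annihilating and diagonal terms have norms at most $\sqrt{2\mu}$, $\sqrt\mu$ and $1$. Thus

$$\|(H_A-\mu)P\|\le\sqrt\mu,\qquad\|(H_A-\mu)Q\|\le1+3\sqrt\mu .$$

Since $|\sqrt z-\sqrt\mu|\le|z-\mu|/\sqrt\mu$, and the case $\mu=0$ is trivial,

$$\|(\sqrt{H_A}-\sqrt\mu)P\|\le1,\qquad\|(\sqrt{H_A}-\sqrt\mu)Q\|\le4\ \text{ if }\mu\ge1.\tag{15}$$

The first bound gives $\|[\sqrt{H_A},I-2P]\|\le4$. The reflection commutes with $H-H_A$, so it increases $\|\sqrt H\chi\|$ by at most $4$ whenever $\|\chi\|\le1$. The middle projector commutes with $H$ and does not increase it. Hence $\|\sqrt H\chi_i\|\le4(2t-1)$.

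For $P=P_i$, Cauchy–Schwarz and the second bound in (15) now give

$$\sum_y\|E_{iy}^\dagger\chi_i\|=\sum_{y\in A}s_yc_y\|P^{(y)}\chi_i\|\le\sqrt\mu\,\|Q\chi_i\|\le\|\sqrt H\chi_i\|+4\le8t .$$

For $\mu<1$ the middle inequality is immediate. Summing over $i$,

$$\sum_y\mathcal I_y\le16t^2.\tag{16}$$

*Step 2: influence bounds curvature.* For $\lambda_y>0$, multiply the $|1\rangle$ component of every factor on ancilla $y$ by $\sqrt{\lambda_y}$ and renormalize. This gives a circuit with fidelity $F(\lambda)$. We claim that

$$\lambda_y^2\,\big|\partial^2F/\partial\lambda_y^2\big|\le8\,\mathcal I_y^2,\tag{17}$$

where the influence is that of the rescaled circuit.

Rescalings compose, so it suffices to expand around $\lambda_y=1$. Put $\lambda_y=1+\zeta$ and $\Lambda=I+\zeta\hat n$, dropping the index $y$. Let $s_i$ be the value of $s_y$ in reflection $i$, or zero if that reflection does not act on $y$. Conjugating the rescaled projector as $\Lambda^{-1/2}(\cdot)\Lambda^{1/2}$ gives

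$$P_i+\frac{\zeta E_i^\dagger}{1+\zeta s_i^2}.$$

The operator $\Lambda$ fixes $|0\rangle$ and commutes with $G_{t+1}$, so this conjugation does not change $F$. With $G_{ji}=G_{j-1}\cdots G_{i+1}$, the coefficient of $\zeta^2$ in $F$ is

$$2\sum_is_i^2\langle\xi_i|E_i^\dagger|\chi_i\rangle+4\sum_{i<j}\langle\xi_j|E_j^\dagger G_{ji}E_i^\dagger|\chi_i\rangle.\tag{18}$$

We have $[G_j,\hat n]=2(E_j-E_j^\dagger)$ and $\langle0|\hat n=0$. Commuting $\hat n$ to the left therefore yields

$$\langle\xi_i|\hat n=2\sum_{j>i}\langle\xi_j|(E_j-E_j^\dagger)G_{ji}.$$

Use this identity to eliminate $E_j^\dagger$ from (18), and substitute $\hat nE_i^\dagger=s_i^2E_i^\dagger+E_iE_i^\dagger$. The coefficient becomes

$$4\sum_{i<j}\langle\xi_j|E_jG_{ji}E_i^\dagger|\chi_i\rangle-2\sum_i\langle\xi_i|E_iE_i^\dagger|\chi_i\rangle .$$

Since $\|G_{ji}\|\le1$, its modulus is at most $4\mathcal I_y^2$. This proves (17).

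*Step 3: halving the number of ancillas.* Suppose there are $m\ge2$ ancillas. Set $\delta=(tm)^{-4}$ and $\eta=2^{15}t^4/m^2$. Moving every ancilla factor through an angle of at most $\sqrt\delta$ changes $F$ by at most $4tm\sqrt\delta\le4/m$. By one such move, arrange that every factor has $s^2/c^2\le1/\delta$.

The function

$$\Phi(\lambda)=F(\lambda)-\eta\sum_y\ln(1+\lambda_y/\delta^2)$$

is now continuous on $[0,\infty)^m$ and tends to $-\infty$ at infinity. At a maximizer $\lambda$,

$$F(\lambda)\ge\Phi(\lambda)\ge\Phi(\mathbf 1)=F(\mathbf 1)-\eta m\ln(1+\delta^{-2}).$$

If $\lambda_y\ge\delta^2$, then $\partial^2\Phi/\partial\lambda_y^2\le0$, and (17) implies

$$8\mathcal I_y^2\ge\frac{\eta\lambda_y^2}{(\lambda_y+\delta^2)^2}\ge\frac\eta4 .$$

So $\mathcal I_y\ge32t^2/m$. By (16), at most $m/2$ ancillas have $\lambda_y\ge\delta^2$.

On every other ancilla, all factors lie within angle $\sqrt\delta$ of $|0\rangle$. Replace them by $|0\rangle$. These ancillas then never leave $|0\rangle$ and can be deleted. The total loss of fidelity in this step is $O(t^4\log(2tm)/m)$.

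Finally, pad $m$ to a power of two and halve repeatedly until $m_0$ ancillas remain. The losses sum to $O(t^4\log(2tm_0)/m_0)$. This is at most $\varepsilon$ for some $m_0=O(t^4\varepsilon^{-1}\log(2t/\varepsilon))$. ∎

## VII. Results

**Theorem.** *The bounds (1), (2) and (3) hold, and $3N$ ancillas suffice for the upper bound in (3). For a Haar-random state, with probability $1-e^{-\Omega(N)}$, even fidelity $2/3$ requires $\Omega((N/n^2)^{1/5})$ MCX gates, whatever the number of ancillas.*

*Proof.* Statement (1) follows from (6) and (12). Statement (2) follows from (6) for $m<n$, from (8) for $m\ge n$, and from (12). The upper bound in (3) is (11).

For the lower bound, apply the Proposition with $\varepsilon=1/6$ and then (13). This gives

$$(t+1)\big(n+O(t^4\log2t)\big)=\Omega(N/n).$$

We may assume $t\le N$, so that $\log 2t=O(n)$. Hence $t^5=\Omega(N/n^2)$. ∎

The table compares costs for unstructured data.

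| Method | Ancillas | Entangling gates | Output |
|---|---|---|---|
| Core circuit of [1] | 2 | order $NL/\sqrt n$ (fitted) | $L$ bits, probabilistic |
| Core circuit of [1] with [6] | 2 | $O(NL/n)$ | $L$ bits, probabilistic |
| CNOT synthesis [4] | 0 | $\sim 11N/12$ | exact |
| Lookup [7] with the reduction of [9] | $O(\sqrt N)$ | $O(\sqrt N)$ | fixed error |
| **Algorithm 1** | $0$ | $(1+o(1))N/n$, optimal | exact |
| **Algorithm 2** | $n\le m\le(N/n)^{2/3}$ | $\Theta(N/m)$, optimal | exact |
| **Algorithm 3** | $O(N)$ | $N^{1/4+o(1)}$ | exact |

A better subcube optimizer could not bring the architecture of [1] down to (1). At most $(e3^n/t)^t$ bit columns are sums of at most $t$ subcubes. Almost every single column therefore needs at least $(1-o(1))N/(n\log_2\frac32)\approx1.71N/n$ gates. Asymptotically, Algorithm 1 prepares the whole complex state with fewer gates than that one column.

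## VIII. Conclusion & Outlook

We determined the MCX count of exact amplitude encoding, including its leading constant, for any $o(n)$ number of ancillas. This covers the two-ancilla setting of [1] and removes both the precision factor and the failure probability. We also determined the order of the count for up to $(N/n)^{2/3}$ ancillas, and showed that further ancillas reduce it to $N^{1/4+o(1)}$.

The results are asymptotic and concern worst-case data. Single-qubit gates are not counted, and the circuits of Sec. V use MCX gates that act on a large part of the ancilla register. Algorithm 1 has depth at most $(2+o(1))N/n$, an order already known from [5], so its gain over that work lies in the number of entangling gates.

Two questions remain open. The angles of Algorithm 1 come from a fixed-point theorem, and we give no bound on the classical time needed to find them. With unlimited ancillas, the optimal exponent lies between $1/5$ and $1/4$, and we have not determined it.
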